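\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FS}{\mathbf{FS}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
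\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}

\title[Poles and characters]{Poles and characters of representations of categories of $G$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite group $G$, and consider contravariant functors on finite free $G$-sets and surjections that are finitely generated in degree at most $d$. We determine exactly which linear factors occur in the denominators of their Hilbert series, and which of these factors can be repeated. The answer is given by twisted permutation characters of $G$-sets with at most $d$ orbits. We also determine the span of the wreath product characters of all finitely generated functors. The results hold in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $p\geq 0$. Write $\FS_G$ for the category whose objects are finite free $G$-sets and whose morphisms are equivariant surjections. By a \textbf{module} we mean a functor $M$ from $\FS_G\op$ to $k$-vector spaces. The \textbf{degree} of a $G$-set is its number of orbits. In degree $n$ a module gives a representation $M_n=M(G\times[n])$ of $G^n$, and in fact of $G\wr S_n$. As in \cite{Pr}, we call $M$ \textbf{$d$-small} if it is a subquotient of a module generated by finitely many elements of degree $\leq d$.

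Sam--Snowden \cite{SSG} showed that the representations $M_n$ of $G^n$ underlying a finitely generated module are recorded by a rational function. Tosteson \cite{TG} then confined the poles of this function, for $d$-small modules, to an explicit finite list. This paper answers the question that remains:
\begin{itemize}
\item Which poles actually occur for $d$-small modules, and which can be repeated?
\end{itemize}

\subsection{Hilbert series and main result}
Let $\cR(G)$ be the complexified Grothendieck group of $kG$, with its basis of classes $x_S$ of simple modules $S\in\hat G$. Let $\mathrm{pr}$ be the projection of $\cR(G^n)=\cR(G)^{\otimes n}$ onto $\Sym^n\cR(G)$. The \textbf{enhanced Hilbert series} of \cite{SSG} is
$$H_M=\sum_{n\geq 0}\mathrm{pr}[M_n]\in\bC[[x_S\mid S\in\hat G]].$$
For a $p$-regular conjugacy class $c$, let $x_c\in\cR(G)$ be the element whose Brauer character is the indicator function of $c$. These elements form a second basis. Explicitly $x_c=\frac{|c|}{|G|}\sum_S\overline{\Phi_S(c)}\,x_S$, where $\Phi_S$ is the character of the projective cover of $S$.

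\begin{ex}\label{ex:perm}
For a finite $G$-set $Y$, not necessarily free, let $\bA_Y(X)=k[\Map_G(X,Y)]$. In degree $n$ this is $(kY)^{\otimes n}$, so $H_{\bA_Y}=1/(1-[kY])$.
\end{ex}

We will see that all poles come from this example, once it is twisted by automorphisms of $Y$. The following linear forms arise when $Y=G/H$.

\begin{defn}
An \textbf{admissible coset} is a coset $aH$, where $H\leq G$ and $a$ is a $p$-regular element of the normalizer of $H$. Its linear form is
$$\ell_{aH}=\sum_c\frac{|G|}{|c|}\,\frac{|c\cap aH|}{|H|}\,x_c .$$
The coset is \textbf{rigid} if $p\nmid|H|$ and $aH$ lies in a single conjugacy class of $G$.

Let $\cL_d$ be the set of sums $\ell_{a_1H_1}+\dots+\ell_{a_jH_j}$ with $1\leq j\leq d$ and all $a_iH_i$ admissible. Let $\cL_d^\infty\subseteq\cL_d$ consist of the forms having at least one such expression in which $j<d$ or some coset is not rigid.
\end{defn}

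\begin{thm}\label{main}
Let $d\geq 0$.
\begin{enumerate}
\item If $M$ is $d$-small, then $H_M$ is a rational function whose denominator has the form
$$\prod_{\ell\in\cL_d}(1-\ell)^{m_\ell},\qquad\text{with } m_\ell\leq 1\text{ for all }\ell\notin\cL_d^\infty.$$
\item Conversely, every product of this form divides the denominator in lowest terms of $H_M$, for some module $M$ that is finitely generated in degree $\leq d$.
\end{enumerate}
\end{thm}

\begin{remark}
The denominators in \cite{SSG} are products of factors $1-\ell$, where the coefficients of $\ell$ in the basis $x_S$ are cyclotomic integers. The strongest earlier result we know is the main theorem of \cite{TG}. It allows every $\ell=\sum_c a_cx_c$ with integers $0\leq a_c\leq d|G|$, and places no restriction on multiplicities. Theorem \ref{main}(1) implies that result, and part (2) shows that no further factor can be excluded. For $G=S_3$, $p=0$ and $d=1$, the list in \cite{TG} has $342$ nonzero forms. Exactly six of them occur, and exactly three can be repeated (Example \ref{ex:S3}).
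\end{remark}

\begin{remark}
We obtain the list of poles from a formula for the full character of $G\wr S_n$ on $M_n$, Theorem \ref{characters}. To our knowledge this formula is new even for the trivial group. In that case, over $\mathbf{Q}$, Tosteson \cite[\S1.3]{TC} expressed the character as a possibly infinite sum of explicit functions. We show that a finite sum always suffices. In particular we rule out a type of character whose existence was left open there (Corollary \ref{cycles}).
\end{remark}

\subsection{Proof strategy}
The proof in \cite{TG} decategorifies the Koszul complexes of \cite{TC}. We instead break the module itself into simpler pieces. Duplicating an orbit of $X$ gives operators on $M(X)$ that commute up to automorphisms, so we can imitate the theory of support from commutative algebra. The support of $M$ is a finite set of $G$-sets. In \S\ref{s:disc} we localize $M$ at a largest member $Y$ of its support, which changes $M$ only by modules of smaller support. In \S\ref{s:traces} we show that in large degrees the summands of the localization extend from surjections to all maps over $Y$, and we use this to compute their traces. The modules needed for part (2) are constructed in \S\ref{s:examples}.

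Apart from basic Brauer theory, we use one outside result, due to Sam--Snowden \cite[Theorem 1.3.1]{SSG}: \emph{every submodule of a finitely generated $\FS_G\op$ module is finitely generated.} Several of the ideas have precedents. Discriminants are used to study symmetric ideals in \cite{NS}. The proof of Lemma \ref{poly} combines the shift-and-cokernel induction of \cite{CEFN} with the cross-effect decomposition found in \cite{Pi} and \cite[\S4.1]{CEF}.

\subsection{Notation}
\begin{itemize}
\item $G$-sets are finite left $G$-sets. Maps between them are equivariant, and subsets are $G$-stable. The degree of $X$ is written $\|X\|$.
\item $X_+=X\sqcup\{*\}$, where $*$ is a fixed point. Maps are extended by $*\mapsto *$.
\item For $g\in G^n$, $\alpha_g$ is the automorphism $(z,j)\mapsto(zg_j,j)$ of $G\times[n]$. The element $g$ acts on $M_n$ by $\alpha_g^*$.
\item $\bP_U=k[\FS_G(-,U)]$. A module is $d$-small exactly when it is a subquotient of a finite sum of modules $\bP_U$ with $\|U\|\leq d$.
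\item $\tr$ is the Brauer trace, for a fixed embedding of the roots of unity of $k$ in $\bC$. If a $p$-regular operator permutes the summands of a direct sum, only the summands it preserves contribute to its trace.
\item If $p=0$, every element of finite order is $p$-regular and $p\nmid|H|$ always holds.
\end{itemize}

\section{Variants of Hilbert series and wreath product characters}\label{s:variants}

Let $\alpha$ be an automorphism of a free $G$-set $X$. A \textbf{cycle} of $\alpha$ is an orbit of $G\times\langle\alpha\rangle$. It has type $(m,c)$ if it has degree $m$ and its points $u$ satisfy $\alpha^mu=gu$ for some $g\in c$. The numbers $\nu_{m,c}$ of cycles of each type determine $(X,\alpha)$ up to isomorphism. The automorphism $\alpha$ is $p$-regular exactly when all its cycles have $p\nmid m$ and $c$ $p$-regular. We consider only such $\alpha$ and such $(m,c)$.

Introduce variables $x_{m,c}$ of degree $m$, with $x_{1,c}=x_c$. We identify a function $\theta$ on isomorphism classes of pairs $(X,\alpha)$ with the formal series
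$$\sum_\nu\theta(\nu)\prod_{m,c}\frac{x_{m,c}^{\nu_{m,c}}}{\nu_{m,c}!}.$$
Polynomials correspond to functions that vanish in large degree. The product of series corresponds to
\begin{equation}\label{eq:conv}
(\theta\theta')(X,\alpha)=\sum_{X=X'\sqcup X''}\theta(X',\alpha)\,\theta'(X'',\alpha),
\end{equation}
where the sum is over decompositions into $\alpha$-stable subsets. The \textbf{character} of $M$ is $\ch(M)(X,\alpha)=\tr(\alpha^*,M(X))$. For trivial $G$ and $p=0$ this is the series of \cite[\S5.1]{SSGL}.

Let $Y$ be any $G$-set, and let $\sigma$ be a $p$-regular automorphism of $Y$. Define
$$e_{Y,\sigma}(X,\alpha)=\#\{f\colon X\to Y\mid f\alpha=\sigma f\}.$$
Such a map is chosen independently on each cycle, where it is determined by the image of one point. Choosing $g_c\in c$, we therefore have
$$e_{Y,\sigma}=\exp\Big(\sum_{m,c}\#\{y\in Y\mid\sigma^my=g_cy\}\;x_{m,c}\Big).$$
In particular, disjoint unions of pairs $(Y,\sigma)$ correspond to products.

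\begin{thm}\label{characters}\leavevmode
\begin{enumerate}
\item If $M$ is $d$-small, then $\ch(M)$ is a finite sum $\sum Q_{Y,\sigma}\,e_{Y,\sigma}$ over pairs $(Y,\sigma)$ with $\|Y\|\leq d$, where each $Q_{Y,\sigma}$ is a polynomial in finitely many of the $x_{m,c}$.
\item The $\bC$-span of the characters of all finitely generated modules is exactly the $\bC[x_{m,c}]$-span of all the series $e_{Y,\sigma}$.
\end{enumerate}
\end{thm}

Write $\theta^\circ$ for the series obtained from $\theta$ by setting $x_{m,c}=0$ for $m>1$. This amounts to restricting $\theta$ to the automorphisms $\alpha_g$. Thus $\ch(M)^\circ$ is the exponential Hilbert series $E_M=\sum_n\mathrm{pr}[M_n]/n!$ used in \cite{TG}, and
$$e_{Y,\sigma}^\circ=\exp(\ell_{Y,\sigma}),\qquad \ell_{Y,\sigma}:=\sum_c\#\{y\in Y\mid\sigma y=g_cy\}\,x_c.$$
An orbit moved by $\sigma$ contributes nothing to $\ell_{Y,\sigma}$. On an orbit $G/H$ preserved by $\sigma$ we have $\sigma(zH)=zaH$ for some $a$ normalizing $H$. Since $\sigma$ is $p$-regular, we may replace $a$ by its $p$-regular part. The equation $zaH=g_czH$ says that $z^{-1}g_cz\in aH$, so this orbit contributes $\ell_{aH}$. Hence
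\begin{equation}\label{eq:forms}
\{\ell_{Y,\sigma}\mid\|Y\|\leq d\}=\cL_d\cup\{0\}.
\end{equation}

\begin{thm}\label{exponential}
If $M$ is $d$-small, then $E_M=Q_0+\sum_{\ell\in\cL_d}Q_\ell\exp(\ell)$ for polynomials $Q_0,Q_\ell$. Moreover $Q_\ell$ is constant for every $\ell\in\cL_d\setminus\cL_d^\infty$.
\end{thm}

The polynomials here are unique, since exponentials of distinct linear forms are linearly independent over the polynomial ring.

\begin{proof}[Proof of Theorem \ref{main}(1), assuming Theorem \ref{exponential}]
We pass from $E_M$ to $H_M$ by multiplying the part of degree $n$ by $n!$. If $Q$ is homogeneous of degree $r$, this transform acts by
\begin{equation}\label{eq:transform}
Q\exp(\ell)\longmapsto\frac{r!\,Q}{(1-\ell)^{r+1}}.
\end{equation}
For $\ell\neq0$, no nonzero homogeneous polynomial is divisible by $1-\ell$. So the pole of $H_M$ along $\ell=1$ has order exactly $\deg Q_\ell+1$ if $Q_\ell\neq0$, and there are no other poles.
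\end{proof}

\begin{cor}\label{cycles}
If $M$ is finitely generated, then the value of $\ch(M)$ on a single cycle of type $(n,c)$ is eventually periodic in $n$.
\end{cor}
\begin{proof}
For large $n$, the coefficient of $x_{n,c}$ in $Q\,e_{Y,\sigma}$ is $Q(0)\cdot\#\{y\mid\sigma^ny=g_cy\}$. Now apply Theorem \ref{characters}(1).
\end{proof}

In \cite[\S1.3]{TC}, the general character of an $\FS\op$ module ``of class $(2,2)$'' contains a term $c_5\sum_{n\geq2}n\mathbb{X}_n$, where $\mathbb{X}_n$ counts $n$-cycles. It is left open there whether $c_5$ can be nonzero. The remaining terms are bounded on $n$-cycles, so Corollary \ref{cycles} shows that $c_5$ is always zero.

\section{$\FS_G\op$ modules and discriminants}\label{s:disc}

In this section we define the support of a module and construct the localization on which our induction is based.

\subsection{Roots, flats and support}
Let $X$ be a free $G$-set and put $X^{(n)}=X\sqcup(G\times[n])$. For $u\in X$, let
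$$t_u\colon M(X^{(n)})\to M(X^{(n+1)})$$
be pullback along the surjection that is the identity on $X^{(n)}$ and sends $(g,n+1)$ to $gu$. Thus $t_{u_n}\cdots t_{u_1}$ is pullback along the retraction $X^{(n)}\to X$ with $(g,j)\mapsto gu_j$. Put $t_*=0$. A \textbf{root} of $X$ is a symbol $t_{uv}$ with $u,v\in X_+$, acting as $t_u-t_v$. A \textbf{word} is a product of roots.

Words commute with maps of modules. The following two rules are immediate from the definition, for $\xi\in M(X)$ and a word $w$.
\begin{itemize}
\item[(R1)] Reordering the factors of $w$, or replacing a factor $t_{uv}$ by $t_{gu,gv}$, changes $w\xi$ by an automorphism of $X^{(n)}$. So these operations do not affect whether $w\xi$ vanishes.
\item[(R2)] If $\pi\colon X'\to X$ is a surjection and $w$ is a word in roots of $X'$, then $w\,\pi^*\xi=(\pi\sqcup\id)^*(\pi(w)\xi)$. Here $\pi(w)$ is obtained by applying $\pi$ to all subscripts.
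\end{itemize}
We say that $w$ is \textbf{nilpotent on} $\xi$ if $w^r\xi=0$ for some $r$.

\begin{defn}
A \textbf{flat} of $X$ is a $G$-invariant equivalence relation $F$ on $X_+$. Its \textbf{type} is the $G$-set of classes other than the class of $*$. A root $t_{uv}$ is \textbf{internal} to $F$ if $u\sim_Fv$. The \textbf{discriminant} $D_F$ is the product, in any order, of the roots that are not internal to $F$.

The flat $F$ \textbf{supports} $\xi\in M(X)$ if $D_F$ is not nilpotent on $\xi$. We write $\Supp M$ for the set of isomorphism classes of types of flats that support some element of $M$.
\end{defn}

By (R1), if $F$ supports $\xi$ then so does every coarser flat. The flat with one class has $D_F=1$, so $\Supp M$ is empty only when $M=0$. The support of a subquotient of $M$ is contained in $\Supp M$.

A basis element $h\colon X\to U$ of $\bP_U(X)$ is killed by $t_{uv}$ whenever $h(u)=h(v)$. Therefore
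\begin{equation}\label{eq:free}
D_Fh=0\quad\text{unless the map $X_+\to X_+/F$ factors through }h\colon X_+\to U_+.
\end{equation}
It follows that the support of a $d$-small module consists of $G$-sets of degree $\leq d$. In particular it is finite.

\begin{lem}\label{null}
If a word $w$ is not nilpotent on $\xi$, then $\xi$ is supported by a flat to which no factor of $w$ is internal.
\end{lem}
\begin{proof}
Choose a set of roots that contains the factors of $w$ and is maximal subject to its product $D$ not being nilpotent on $\xi$. Write $u\sim v$ if $t_{uv}$ is not in this set. By maximality and (R1), $u\sim v$ if and only if $t_{uv}^rD^r\xi=0$ for large $r$. This relation is reflexive and symmetric, and it is $G$-invariant by (R1). It is transitive because $t_{uv'}^{2r}=(t_{uv}+t_{vv'})^{2r}$ is a sum of words, each containing $t_{uv}$ or $t_{vv'}$ at least $r$ times. So it is a flat, and its discriminant is $D$.
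\end{proof}

\subsection{Localizing at a $G$-set}
Let $M(X)_F$ be the quotient of $M(X)$ by the subspace of elements on which $D_F$ is nilpotent, and write $[\xi]_F$ for the image of $\xi$. For a $G$-set $Y$, define
$$M_Y(X)=\bigoplus_{F\text{ of type }Y}M(X)_F.$$
Let $\pi\colon X'\to X$ be a surjection. The flat $\pi^{-1}F$ has the same type as $F$, and $\pi(D_{\pi^{-1}F})$ contains every factor of $D_F$. By (R2), the formula $\pi^*[\xi]_F=[\pi^*\xi]_{\pi^{-1}F}$ is well defined, and it makes $M_Y$ a module.

If a flat $F'$ of $X'$ is not of the form $\pi^{-1}F$, then $D_{F'}$ has a factor $t_{uv}$ with $\pi(u)=\pi(v)$. Thus
\begin{equation}\label{eq:notpulled}
[\pi^*\xi]_{F'}=0\quad\text{unless $F'$ is pulled back along $\pi$.}
\end{equation}
Consequently $\eta(\xi)=\sum_F[\xi]_F$ defines a map of modules $\eta\colon M\to M_Y$. It also follows from \eqref{eq:notpulled} that if $M$ is finitely generated in degree $\leq d$, then so is $M_Y$. The functors $M\mapsto M(X)_F$ preserve injections and surjections. Hence if $M$ is $d$-small, so is $M_Y$.

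A map $X\to Y$ or $X\to Y_+$ is \textbf{$L$-large} if at least $L$ orbits of $X$ lie over each orbit of $Y$. A flat is $L$-large if its quotient map is. The summands indexed by $L$-large flats form a submodule $M_Y^{\geq L}\subseteq M_Y$.

\begin{prop}\label{devissage}
Let $M$ be a nonzero $d$-small module, and let $Y$ be a member of $\Supp M$ with the largest number of points.
\begin{enumerate}
\item There is an $s$ such that, for every $X$ and every flat $F$ of type $Y$, all words of length $s+1$ in roots internal to $F$ kill the summand $M(X)_F$ of $M_Y(X)$.
\item There is a $b$ such that $M(X)_F=0$ whenever $F$ has type $Y$ and the class of $*$ contains more than $b$ orbits of $X$.
\item For every $L$, the modules $\ker\eta$, $\coker\eta$ and $M_Y/M_Y^{\geq L}$ are $d$-small, and their supports are contained in $\Supp M\setminus\{Y\}$.
\end{enumerate}
\end{prop}
\begin{proof}
We first claim that if $F$ has type $Y$, then each internal root $t_{uv}$ is nilpotent on each $[\xi]_F$. If $t_{uv}D_F$ were not nilpotent on $\xi$, Lemma \ref{null} would give a flat that supports $\xi$ and is strictly finer than $F$. This contradicts the choice of $Y$. So $D_F^rt_{uv}^r\xi=0$ for some $r$. Now $t_{uv}^r[\xi]_F=[t_{uv}^r\xi]_{F'}$, where $F'$ extends $F$ to $X^{(r)}$ by $(g,j)\sim gu$. This element vanishes because $D_{F'}$ contains every factor of $D_F$. The claim follows.

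By noetherianity, $M$ is finitely generated in degree $\leq n_0$ for some $n_0$. Up to isomorphism there are finitely many pairs $(X,F)$ with $\|X\|\leq n_0$, and each $M(X)_F$ is finite dimensional. The claim, (R1) and the pigeonhole principle give an $s$ that works for these pairs. By \eqref{eq:notpulled}, every summand of $M_Y$ is spanned by elements $\pi^*[\xi]_F$, where $\pi\colon X'\to X$ and $\|X\|\leq n_0$. So (1) follows from (R2).

For (2), a section of such a $\pi$ identifies $X'$ with some $X^{(n)}$ and $\pi^*$ with some $t_{u_n}\cdots t_{u_1}$. If the class of $*$ in $\pi^{-1}F$ contains more than $b=n_0+s$ orbits of $X'$, then more than $s$ of the $u_j$ are equivalent to $*$. For these, $t_{u_j}=t_{u_j*}$ is internal to $F$. Hence $\pi^*[\xi]_F=0$.

It remains to prove the statement about supports in (3). Suppose that a flat $E$ supports $[\xi]_F\in M_Y(X)$. By the claim, $E$ is equal to or coarser than $F$. Since $[\xi]_F\neq0$, the flat $F$ supports $\xi$, and therefore so does $E$. This shows $\Supp M_Y\subseteq\Supp M$, so we only have to exclude $Y$ from the three supports.

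Let $E$ have type $Y$. By definition $D_E$ is nilpotent on every element of $(\ker\eta)(X)$. Any other flat $F$ of type $Y$ has as many classes as $E$, so $E$ is not coarser than $F$. Hence $D_E$ is nilpotent on every element of $M_Y(X)$ whose $E$-component is zero. Every element of $M_Y(X)$ is congruent to such an element modulo the image of $\eta$, which deals with $\coker\eta$. Finally, $D_E$ has the factor $t_{u*}=t_u$ for every $u\not\sim_E*$. So $D_E^L[\xi]_E$ lies in $M_Y^{\geq L}$, which deals with $M_Y/M_Y^{\geq L}$.
\end{proof}

\section{Modules of finite order and their traces}\label{s:traces}

In this section we compute the character of $M_Y^{\geq L}$, and use it to prove Theorems \ref{characters}(1) and \ref{exponential}.

Let a finite group $\Lambda$ act on a $G$-set $Y$ by automorphisms. Let $\cA$ be the category whose objects are pairs $(X,f)$, with $X$ a free $G$-set and $f\colon X\to Y$. A morphism $(X,f)\to(X',f')$ is a pair $(\phi,\lambda)$, with $\phi\colon X\to X'$ and $\lambda\in\Lambda$, such that $f'\phi=\lambda f$. When $\lambda=1$ we call $\phi$ a map \textbf{over} $Y$. Subsets of $X$ are regarded as objects by restricting $f$. Let $\cS\subseteq\cA$ be the subcategory in which all the maps $f$ and $\phi$ are surjective.

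The operators $t_u$ make sense on an $\cS\op$ module $N$, and the target of $t_u$ on $N(X,f)$ depends only on $f(u)$. So words in the roots $t_{uv}$ with $u,v\in X$ and $f(u)=f(v)$ act on $N(X,f)$. We say that $N$ has \textbf{order $\leq s$} if all such words of length $s+1$ act by zero.

\begin{prop}\label{trace}
Let $N$ be a finitely generated $\cS\op$ module of order $\leq s$. There are an integer $L\geq1$ and a function $\omega$ such that, for every $L$-large $(X,f)$ and every $p$-regular automorphism $(\alpha,\lambda)$ of it,
\begin{equation}\label{eq:local}
\tr\big((\alpha,\lambda),N(X,f)\big)=\sum_{\substack{T\subseteq X,\ \alpha T=T\\ \|T\|\leq s}}\omega(T,f|_T,\alpha|_T,\lambda).
\end{equation}
Here $\omega$ is a complex-valued function on isomorphism classes of objects of $\cA$ equipped with a $p$-regular automorphism.
\end{prop}

\subsection{Extending from surjections to all maps}
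Fix $s$ and an object $(U,f_U)$ of $\cS$. For an object $X$ of $\cA$, let $R(X)$ be the vector space with basis the maps $X\to U$ over $Y$. Then $R(X)=\bigotimes_OR(O)$, where $O$ runs over the orbits of $X$. Let $I(O)\subseteq R(O)$ be spanned by differences of maps. For any choice of maps $h_O\colon O\to U$ over $Y$, we have
\begin{equation}\label{eq:expand}
R(X)=\bigotimes_O\big(kh_O\oplus I(O)\big).
\end{equation}
Let $\fa(X)\subseteq R(X)$ be spanned by the surjections. Let $\fb(X)$ be spanned by the pure tensors with at least $s+1$ factors in the subspaces $I(O)$. Put
$$\fa\fb(X)=\sum_{X=X_1\sqcup X_2}\fa(X_1)\otimes\fb(X_2)\ \subseteq\ \fa(X)\cap\fb(X).$$
The next lemma is an analogue of the fact that the intersection of two comaximal ideals is their product.

\begin{lem}\label{comax}
Let $l=(s+1)\|U\|$. If $X$ is $3l$-large, then $\fa(X)/\fa\fb(X)\to R(X)/\fb(X)$ is an isomorphism.
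\end{lem}
\begin{proof}
The case $Y=\emptyset$ is trivial, so assume $Y\neq\emptyset$. Call $T\subseteq X$ a \emph{block} if it has exactly $l$ orbits over each orbit of $Y$.

We first show that $R(T)=\fa(T)+\fb(T)$ for a block $T$. We can choose the maps $h_O$, for $O\subseteq T$, so that each orbit of $U$ is the image of at least $s+1$ of them. Expand \eqref{eq:expand} for $T$. A summand with more than $s$ factors $I(O)$ lies in $\fb(T)$. In any other summand the remaining factors $h_O$ cover $U$, so the summand lies in $\fa(T)$.

Choose a linear map $\rho_T\colon R(T)\to\fa(T)$ such that $1-\rho_T$ takes values in $\fb(T)$. Extend it to $R(X)$ by the identity on the other tensor factors. Then $\rho_T$ takes values in $\fa(X)$ and $1-\rho_T$ takes values in $\fb(X)$. This proves surjectivity.

If $T$ and $T'$ are disjoint blocks, then
$$\rho_T-\rho_{T'}=\rho_T(1-\rho_{T'})-\rho_{T'}(1-\rho_T)$$
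takes values in $\fa\fb(X)$. Given any two blocks, there is a third disjoint from both. Hence all the $\rho_T$ induce the same map $\rho\colon R(X)\to\fa(X)/\fa\fb(X)$.

Given a pure tensor with $s+1$ factors in the $I(O)$, choose $T$ disjoint from these $s+1$ orbits. This shows that $\rho$ kills $\fb(X)$. Given a surjection $h$, choose $T$ disjoint from a set of $\|U\|$ orbits on which $h$ is already surjective. Then $(1-\rho_T)h\in\fa\fb(X)$. So $\rho$ induces a left inverse of the map in the statement.
\end{proof}

A covariant functor $V$ on $\cA$ is \textbf{generated in degree $\leq s$} if each $V(X)$ is spanned by the images of the $V(T)$ with $T\subseteq X$ and $\|T\|\leq s$.

\begin{lem}\label{extend}
Let $N$ be as in Proposition \ref{trace}. There are an $\cA\op$ module $\tilde N$, an integer $L\geq 1$, and a map $N\to\tilde N|_{\cS}$ that is an isomorphism on $L$-large objects. Moreover, the linear dual of $\tilde N$ is a subfunctor of a functor that has finite dimensional values and is generated in degree $\leq s$.
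\end{lem}
\begin{proof}
For $U\in\cS$, put $P_U=k[\cS(-,U)]$ and $\tilde P_U=k[\cA(-,U)]$. Then
$$P_U(X,f)=\bigoplus_{\lambda\in\Lambda}\fa(X,\lambda f),\qquad\tilde P_U(X,f)=\bigoplus_{\lambda\in\Lambda}R(X,\lambda f).$$
The $\FS_G\op$ module $X\mapsto\bigoplus_fP_U(X,f)$ is a sum of $|\Lambda|$ copies of $\bP_U$, so it is noetherian. Hence $P_U$ is noetherian. We can therefore choose a presentation $P^1\to P^0\to N\to0$ by finite sums of modules $P_U$. By the Yoneda lemma the first map extends to a map $\tilde P^1\to\tilde P^0$ between the corresponding sums of modules $\tilde P_U$.

For an $\cA\op$ module $\tilde P$, let $\fb\tilde P$ consist of the elements killed by pullback along every morphism whose source has degree $\leq s$. This is a submodule, and it is functorial in $\tilde P$. It suffices to test the condition on inclusions $T\subseteq X$ with $\|T\|\leq s$. Restriction to $T$ kills the summands of \eqref{eq:expand} having a factor $I(O)$ with $O\not\subseteq T$, and it is injective on the sum of the others. Therefore
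$$\fb\tilde P_U(X,f)=\bigoplus_\lambda\fb(X,\lambda f).$$
Define $\tilde N=\coker(\tilde P^1/\fb\tilde P^1\to\tilde P^0/\fb\tilde P^0)$. Its dual is a subfunctor of the dual of $\tilde P^0/\fb\tilde P^0$, which is generated in degree $\leq s$ by the definition of $\fb$. The inclusions $P^i\subseteq\tilde P^i|_\cS$ induce a map $N\to\tilde N|_\cS$.

Choose $L$ so that Lemma \ref{comax} applies to each of the finitely many $U$ in the presentation. On an $L$-large object, $\tilde N(X,f)$ is then the quotient of $N(X,f)$ by the images of the subspaces $\fa\fb(X,\lambda f)\subseteq P^0(X,f)$. We show that these images vanish. Such a subspace is spanned by elements
$$h\otimes(h_1-h_1')\otimes\dots\otimes(h_{s+1}-h'_{s+1}),$$
where $X$ is identified with $X_1^{(s+1)}$ for some subset $X_1$, the map $h\colon X_1\to U$ is surjective, and $h_j,h_j'$ are defined on $G\times\{j\}$. Choose $u_j,v_j\in X_1$ with $h(u_j)=h_j(1,j)$ and $h(v_j)=h_j'(1,j)$. Then $f(u_j)=f(v_j)=f(1,j)$, and the element above is $t_{u_{s+1}v_{s+1}}\cdots t_{u_1v_1}$ applied to $(h,\lambda)\in P_U(X_1)$. It maps to zero because $N$ has order $\leq s$.
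\end{proof}

\subsection{Traces of functors on all maps}
An operator and its transpose have the same trace. So Proposition \ref{trace} follows from Lemma \ref{extend} together with the following lemma.

\begin{lem}\label{poly}
Let $V'$ be a covariant functor on $\cA$ that has finite dimensional values and is generated in degree $\leq s$. Let $V\subseteq V'$ be a subfunctor. Then the traces on $V(X,f)$, for all surjective $f$, are given by a formula of the form \eqref{eq:local}.
\end{lem}
\begin{proof}
We use induction on $s$, starting from $s=-1$, where $V'=0$. Let $Z=G\times Y$, with the diagonal action of $G$ and the projection to $Y$. It is a free $G$-set, and $\Lambda$ acts on it through the second factor. So $X\mapsto X\sqcup Z$ is an endofunctor of $\cA$, and the inclusion of $X$ is natural. Write $\Sigma V(X)=V(X\sqcup Z)$.

The space $\Sigma V'(X)$ is spanned by the images of the $V'(T\sqcup Z_0)$ with $T\subseteq X$, $Z_0\subseteq Z$ and $\|T\|+\|Z_0\|\leq s$. Hence $\Sigma V'$ is generated in degree $\leq s$, and $V_1'=\coker(V'\to\Sigma V')$ is generated in degree $\leq s-1$. Let $V_1$ be the image of $\Sigma V$ in $V_1'$. If $f$ is surjective, then $X\sqcup Z$ retracts onto $X$ over $Y$. Applying the retraction shows that
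$$0\to V(X)\to\Sigma V(X)\to V_1(X)\to0$$
is exact. The inductive hypothesis applies to $V_1$, so it remains to treat $\Sigma V$.

Choose a map $r\colon X\to Z$ over $Y$. For an orbit $O$ of $X$, let $\epsilon_O$ be the endomorphism of $X\sqcup Z$ that equals $r$ on $O$ and is the identity elsewhere. These are commuting idempotents. So $\Sigma V(X)=\bigoplus_{T\subseteq X}C_T$, where $\epsilon_O$ acts on $C_T$ by $0$ if $O\subseteq T$ and by $1$ otherwise. The idempotent $\prod_{O\not\subseteq T}\epsilon_O$ is a retraction onto $T\sqcup Z$. Hence $\Sigma V(T)$ embeds in $\Sigma V(X)$ with image $\bigoplus_{T'\subseteq T}C_{T'}$.

Filter $\Sigma V(X)$ by the subspaces $\sum_{\|T\|\leq j}\Sigma V(T)$. By what we have just shown, the inclusions identify the associated graded space with
$$\bigoplus_{T\subseteq X}W(T),\qquad W(T):=\Sigma V(T)\Big/\sum_{T'\subsetneq T}\Sigma V(T')\cong C_T.$$
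This identification does not involve $r$, so it is equivariant for all automorphisms $(\alpha,\lambda)$. The trace on $\Sigma V(X)$ is therefore the sum of the traces on the $W(T)$ with $\alpha T=T$. Finally, $C_T$ is contained in the corresponding summand of $\Sigma V'(X)$. That summand vanishes for $\|T\|>s$, because $\Sigma V'$ is generated in degree $\leq s$.
\end{proof}

\subsection{Proof of Theorem \ref{characters}(1)}\label{ss:proofchar}
We use induction on the size of $\Supp M$, the case $M=0$ being trivial. Take $Y$, $s$ and $b$ as in Proposition \ref{devissage}. For every $L$ we have
\begin{equation}\label{eq:devissage}
\ch(M)=\ch(M_Y^{\geq L})+\ch(M_Y/M_Y^{\geq L})+\ch(\ker\eta)-\ch(\coker\eta).
\end{equation}
The inductive hypothesis applies to the last three terms. So it suffices to treat $M_Y^{\geq L}$ for one value of $L$.

Let $\Gamma=\Aut_G(Y)$. A map $f\colon X\to Y_+$ whose image contains $Y$ determines a flat $F$ of type $Y$, and we write $M(X)_f=M(X)_F$. Each such flat comes from exactly $|\Gamma|$ maps. An automorphism $\alpha$ preserves $F$ exactly when $f\alpha=\sigma f$ for some $\sigma\in\Gamma$. This $\sigma$ is unique, and its order divides that of $\alpha$. Thus for $L\geq1$,
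\begin{equation}\label{eq:theta}
\ch(M_Y^{\geq L})=\frac1{|\Gamma|}\sum_{\sigma\ p\text{-regular}}\theta_\sigma,\qquad
\theta_\sigma(X,\alpha):=\sum_{\substack{f\colon X\to Y_+\ L\text{-large}\\ f\alpha=\sigma f}}\tr(\alpha^*,M(X)_f).
\end{equation}

For a free $G$-set $B$, let $\Lambda=\Gamma\times\Aut_G(B)$ act on $Y$ through $\Gamma$. Define an $\cS\op$ module by
$$N_B(X,f)=M(B\sqcup X)_{*\sqcup f},$$
where $(\phi,(\sigma,\beta))$ acts by $(\beta\sqcup\phi)^*$. Suppose that $M$ is generated in degree $\leq n_0$. By \eqref{eq:notpulled}, $N_B(X,f)$ is spanned by pullbacks along surjections $\pi_B\sqcup\pi_X\colon B\sqcup X\to B'\sqcup X'$ such that $\|X'\|\leq n_0$ and $f$ factors through $\pi_X$. These surjections factor through $\id_B\sqcup\pi_X$, so $N_B$ is finitely generated. By Proposition \ref{devissage}, it has order $\leq s$, and it vanishes if $\|B\|>b$. We may therefore choose one $L$ for which Proposition \ref{trace} applies to all the $N_B$.

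Substitute \eqref{eq:local} into \eqref{eq:theta}, taking $B=f^{-1}(*)$. Then $\theta_\sigma(X,\alpha)$ becomes a sum over the following data:
\begin{itemize}
\item a decomposition $X=B\sqcup T\sqcup X''$ into $\alpha$-stable subsets, with $\|B\|\leq b$ and $\|T\|\leq s$;
\item maps $f'\colon T\to Y$ and $f''\colon X''\to Y$ intertwining $\alpha$ with $\sigma$, such that $f'\sqcup f''$ is $L$-large.
\end{itemize}
The summand depends only on the isomorphism class of $(B,T,f',\alpha|_{B\sqcup T})$.

Let $Y_1,\dots,Y_j$ be the orbits of $G\times\langle\sigma\rangle$ on $Y$. An intertwining map has equally many orbits over each $G$-orbit in $Y_i$. So, if $n_i=\|(f')^{-1}(Y_i)\|$, the largeness condition says that $\|(f'')^{-1}(Y_i)\|\geq L\|Y_i\|-n_i$ for all $i$. Grouping terms by $\mathbf n=(n_i)$ and using \eqref{eq:conv}, we obtain a finite sum
$$\theta_\sigma=\sum_{\mathbf n}Q_{\mathbf n}\prod_{i=1}^j(e_{Y_i,\sigma})_{\geq L\|Y_i\|-n_i}.$$
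Here the subscript means that terms of smaller degree are dropped. The function $Q_{\mathbf n}$ vanishes in degrees above $b+s$, so it is a polynomial. Each truncated factor differs from $e_{Y_i,\sigma}$ by a polynomial. Expanding the product gives
\begin{equation}\label{eq:thetafinal}
\theta_\sigma=\sum_{Y'\subseteq Y,\ \sigma Y'=Y'}Q_{Y'}\,e_{Y',\sigma}
\end{equation}
with polynomials $Q_{Y'}$. Since $\|Y\|\leq d$, this completes the induction. \qed

\subsection{Proof of Theorem \ref{exponential}}
The first assertion follows from Theorem \ref{characters}(1) and \eqref{eq:forms}. Now fix $\ell\in\cL_d\setminus\cL_d^\infty$, and keep the notation of \S\ref{ss:proofchar}. By \eqref{eq:devissage} and induction, it suffices to show that the coefficient of $\exp(\ell)$ in each $\theta_\sigma^\circ$ is constant.

By \eqref{eq:thetafinal}, this coefficient vanishes unless $\ell=\ell_{Y',\sigma}$ for some $Y'\subseteq Y$. Because $\ell\notin\cL_d^\infty$, such a $Y'$ must have $d$ orbits preserved by $\sigma$, all with rigid cosets. So we may assume that
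$$Y=\bigsqcup_{i=1}^dG/H_i,\qquad\sigma(zH_i)=za_iH_i,\qquad\ell=\ell_{Y,\sigma},$$
with every $a_iH_i$ rigid.

Let $X=G\times[n]$, and let $f\colon X\to Y_+$ have image containing $Y$. Put $y_j=f(1,j)$ and $K_f=\prod_j\Stab(y_j)\leq G^n$. Write $M$ as a subquotient of a finite sum $\bigoplus_i\bP_{U_i}$ with $\|U_i\|\leq d$. By \eqref{eq:free}, the representation $M(X)_f$ of $K_f$ is a subquotient of the permutation representation on the surjections $h\colon X\to U_i$ such that $f=qh$ for some $q\colon U_i\to Y_+$.

Since $\|Y\|=d$, any such $q$ takes values in $Y$ and induces a bijection from the orbits of $U_i$ to those of $Y$. In particular $M(X)_f=0$ unless $f$ takes values in $Y$, which we now assume. Each fiber $q^{-1}(y)$ is a single orbit of $\Stab(y)$. So the maps $h$ belonging to a given $q$ form a single orbit of $K_f$. By rigidity $p\nmid|K_f|$, so taking invariants is exact, and
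$$\dim\,(M(X)_f)^{K_f}\leq\kappa:=\sum_i|\Map_G(U_i,Y)|.$$
The constant $\kappa$ does not depend on $n$ or $f$.

Let $C_f=\{g\in G^n\mid f\alpha_g=\sigma f\}$. For $y=zH_i$, the solutions of $gy=\sigma y$ form the set $za_iH_iz^{-1}$. Hence $C_f=\gamma K_f$ for a $p$-regular element $\gamma$ normalizing $K_f$. By rigidity, $C_f$ lies in a single conjugacy class of $G^n$. The order of $\langle\gamma\rangle K_f$ is not divisible by $p$, so
$$\Big|\sum_{g\in C_f}\tr(g,M(X)_f)\Big|=|K_f|\cdot\big|\tr\big(\gamma,(M(X)_f)^{K_f}\big)\big|\leq\kappa\,|C_f|.$$
For a $p$-regular conjugacy class $C$ of $G^n$, it follows that
$$\Big|\sum_{g\in C}\theta_\sigma(X,\alpha_g)\Big|\leq\kappa\sum_{\substack{f\colon X\to Y\\ C_f\subseteq C}}|C_f|=\kappa\sum_{g\in C}e_{Y,\sigma}(X,\alpha_g).$$
Both $\theta_\sigma$ and $e_{Y,\sigma}$ are constant on $C$. Therefore, in the variables $x_c$, the coefficients of $\theta_\sigma^\circ$ are bounded in absolute value by those of $\kappa\exp(\ell)$.

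Let $\Theta$ be the rational function obtained from $\theta_\sigma^\circ$ by the transform \eqref{eq:transform}. Its power series is dominated by that of $\kappa/(1-\ell)$. So $(1-\ell)\Theta$ is bounded on the real region where all $x_c>0$ and $\ell<1$. The closure of this region contains a Zariski dense subset of the hyperplane $\ell=1$. Hence $\Theta$ has at most a simple pole along this hyperplane. By \eqref{eq:transform}, the coefficient of $\exp(\ell)$ is constant. \qed

\section{Further examples and sharpness}\label{s:examples}

In this section we construct the modules required for Theorems \ref{characters}(2) and \ref{main}(2), and then work out some cases. The use of eigenspaces and Day convolution extends the examples in \cite[\S4]{TG}.

Let $\tau$ be a $p$-regular automorphism of a finitely generated module $M$. Define the twisted character $\ch(M,\tau)(X,\alpha)=\tr(\tau^{-1}\alpha^*,M(X))$. It is a linear combination of the characters of the eigenspaces of $\tau$, which are direct summands of $M$.

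\begin{ex}\label{ex:twisted}
The module $\bA_Y$ of Example \ref{ex:perm} is finitely generated in degree $\leq\|Y\|$. Indeed, a map $X\to Y$ with image $Y'$ lifts along any surjection $G\times[\|Y'\|]\to Y'$, and the lift is surjective. A $p$-regular automorphism $\sigma$ of $Y$ acts on $\bA_Y$. Counting the fixed points of $f\mapsto\sigma^{-1}f\alpha$ gives $\ch(\bA_Y,\sigma)=e_{Y,\sigma}$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{characters}(2)]
One inclusion is part (1). For the other, the Day convolution $X\mapsto\bigoplus_{X=X'\sqcup X''}M(X')\otimes M'(X'')$ of two finitely generated modules is finitely generated. By \eqref{eq:conv} its character is $\ch(M)\ch(M')$. So the span of the characters is a ring. It contains every $e_{Y,\sigma}$ by Example \ref{ex:twisted}. It contains every polynomial, because any finite dimensional representation of $G\wr S_n$ is a module concentrated in degree $n$.
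\end{proof}

\begin{prop}\label{higher}
Let $\ell\in\cL_d^\infty$. There is a linear form $\mu\neq0$ such that, for every $r$, the series $\mu^r\exp(\ell)$ is a linear combination of series $E_M$ with $M$ finitely generated in degree $\leq d$.
\end{prop}
\begin{proof}
Write $\ell=\ell_{Y,\sigma}$, where $Y=\bigsqcup_{i=1}^jG/H_i$ and $\sigma(zH_i)=za_iH_i$, and where $j<d$ or $a_1H_1$ is not rigid. We will choose:
\begin{itemize}
\item a $G$-set $U$ of degree $\leq d$, with a $p$-regular automorphism $\tau$;
\item a map $q\colon U\to Y_+$ with image containing $Y$, such that $q\tau=\sigma q$;
\item a subspace $J$ of $I=\ker(kU\to kY_+/k{*}=kY)$ that is stable under $G$ and $\tau$, and is spanned by vectors each supported on one fiber of $q$.
\end{itemize}
We require that $\mu=\sum_c\tr(\tau^{-1}g_c,J)\,x_c$ be nonzero. At least one of the following cases applies.
\begin{enumerate}
\item Suppose $j<d$. Take $U=Y\sqcup G$, $\tau=\sigma\sqcup\id$ and $q=\id\sqcup *$. Take $J=I=kG$. Then $\mu=[kG]\neq0$.
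\item Suppose $a_1H_1$ is not contained in the class $c$ of $a_1$. Obtain $U$ from $Y$ by replacing $G/H_1$ with $G$, on which $\tau$ is right multiplication by $a_1$. Let $q$ be the projection and $J=I$. Then $\mu=\ell_{a_1\{1\}}-\ell_{a_1H_1}$, in which $x_c$ has a positive coefficient.
\item Suppose $p$ divides $|H_1|$. Take $U$, $\tau$ and $q$ as in (2). Let $J$ be spanned by the sums $\sum_{h\in H_1}zh$ for $z\in G$, which lie in $I$. Then $J\cong k[G/H_1]$ and $\mu=\ell_{a_1H_1}\neq0$.
\end{enumerate}

The module $\bA_U$ is $(kU)^{\otimes n}$ in degree $n$. Its structure maps are composites of automorphisms and of maps that apply $\Delta\colon z\mapsto z\otimes z$ (for $z\in U$) to one factor. Let $\xi\in I$ be supported on $q^{-1}(y)$. If $y=*$, then $\Delta\xi\in I\otimes I$. Otherwise, for any $z_0\in q^{-1}(y)$,
$$\Delta\xi\equiv\xi\otimes z_0+z_0\otimes\xi\pmod{I\otimes I},$$
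as one checks on the vectors $\xi=z-z_0$. It follows that the pure tensors with at least $r+1$ factors in $I$ span a submodule $M''\subseteq\bA_U$. Adding the pure tensors with at least $r$ factors in $J$ gives a submodule $M'\supseteq M''$. Both are stable under $\tau$, and
$$(M'/M'')_n=\bigoplus_{\substack{T\subseteq[n]\\|T|=r}}J^{\otimes T}\otimes(kY)^{\otimes([n]\setminus T)}.$$
Therefore
$$\ch(\bA_U/M'',\tau)^\circ-\ch(\bA_U/M',\tau)^\circ=\sum_{n\geq r}\binom nr\frac{\mu^r\ell^{n-r}}{n!}=\frac{\mu^r}{r!}\exp(\ell).$$
The eigenspaces of $\tau$ on these two quotients of $\bA_U$ are finitely generated in degree $\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Consider the forms $\ell$ with $m_\ell\geq1$. For each of them there is a module $M^\ell$, finitely generated in degree $\leq d$, whose Hilbert series has a pole of order at least $m_\ell$ along $\ell=1$. This follows from \eqref{eq:transform}, using Example \ref{ex:twisted} and \eqref{eq:forms} if $m_\ell=1$, and Proposition \ref{higher} if $m_\ell>1$.

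Now take $M=\bigoplus_\ell(M^\ell)^{\oplus n_\ell}$. The vectors $(n_\ell)$ for which a given pole of $H_M$ has too small an order lie in a proper linear subspace. Some vector of positive integers avoids these finitely many subspaces.
\end{proof}

\begin{ex}\label{ex:S3}
Let $G=S_3$ and $p=0$. Write $x_1,x_2,x_3$ for the variables $x_c$ attached to the classes of elements of order $1,2,3$. The rigid cosets are the singletons and the nontrivial coset of $A_3$. They give the forms
$$6x_1,\qquad 2x_2,\qquad 3x_3.$$
The other admissible cosets are the nontrivial subgroups. They give
$$3x_1+x_2,\qquad 2x_1+2x_3,\qquad x_1+x_2+x_3.$$
For $1$-small modules, the first three forms give at most simple poles, the last three give poles of arbitrarily high order, and there are no other poles.
\end{ex}

\begin{ex}
Let $G$ be cyclic of order $p=\operatorname{char}k$. There is one variable $x$, and $H_M=\sum_n\dim(M_n)x^n$. The two admissible cosets give $px$ and $x$. So the factors that occur for $d$-small modules are the $1-(ip+j)x$ with $i,j\geq0$ and $1\leq i+j\leq d$. All of them can be repeated except $1-dpx$.
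\end{ex}

\begin{remark}
For $d\geq1$, the largest coefficient of $x_c$ in a member of $\cL_d$ is $d|G|/|c|$. It is attained by $d\,\ell_{a\{1\}}$ for $a\in c$. The examples in \cite[\S4]{TG} display the exponents $|G|x_c$ and $d|G|x_c$. For a noncentral class these should be divided by $|c|$, because for $g,a\in c$ the permutation $z\mapsto gza^{-1}$ of $G$ has $|G|/|c|$ fixed points.
\end{remark}

\begin{thebibliography}{CEFN}

\bibitem[CEF]{CEF} T. Church, J. Ellenberg and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015).

\bibitem[CEFN]{CEFN} T. Church, J. Ellenberg, B. Farb and R. Nagpal, \emph{FI-modules over Noetherian rings}, Geom. Topol. \textbf{18} (2014).

\bibitem[NS]{NS} R. Nagpal and A. Snowden, \emph{Symmetric ideals of the infinite polynomial ring}, arXiv preprint (2021).

\bibitem[Pi]{Pi} T. Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. \textbf{318} (2000).

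\bibitem[Pr]{Pr} N. Proudfoot, \emph{A type B analogue of the category of finite sets with surjections}, arXiv:2011.01313.

\bibitem[SS1]{SSGL} S. Sam and A. Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1206.2233.

\bibitem[SS2]{SSG} S. Sam and A. Snowden, \emph{Representations of categories of $G$-maps}, J. Reine Angew. Math. \textbf{750} (2019); arXiv:1410.6054.

\bibitem[T1]{TC} P. Tosteson, \emph{Categorifications of rational Hilbert series and characters of $\mathrm{FS}^{\mathrm{op}}$ modules}, Algebra Number Theory \textbf{16} (2022), 2433--2491; arXiv:2105.01711.

\bibitem[T2]{TG} P. Tosteson, \emph{Hilbert series of representations of categories of $G$-sets}, arXiv preprint (April 2024).

\end{thebibliography}

\end{document}
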